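# Renormalization group study of a Fermi liquid with strong non-forward scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitov and Sénéchal found that the finite-temperature renormalization group for $SU(N)$ fermions in a thin shell around the Fermi surface closes at one loop and reproduces Landau's mean-field theory. We find the sharp limit of this result in three dimensions and solve the model at that limit. The one-loop theory holds as long as the non-forward amplitude is much smaller than $(K_F/\Lambda)^{1/2}$. At this scale the theory closes at two loops instead: we prove, to all orders of perturbation theory, that the remaining diagrams are $O((\Lambda/K_F)^{1/2})$. The resulting equations contain one new coupling $J$, and their normal-state solution exists and is unique for all $J$ and all temperatures. We obtain the flow of the forward scattering vertex, its fixed point, the Landau parameters and the susceptibilities. The earlier results are the case $J=0$. At large $J$, Pomeranchuk's conditions on the bare couplings are neither necessary nor sufficient for stability.

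## I. Introduction

Landau's theory reduces an interacting Fermi system to a quasiparticle mass and one interaction function. The renormalization group (RG) traces this reduction to kinematics. When momenta are confined to a shell of width $2\Lambda$ around the Fermi surface, the ratio $\eta=\Lambda/K_F$ suppresses most diagrams, much as $1/N$ does in a vector model [1–4]. Chitov and Sénéchal (CS) [5] carried this program over to finite temperature and $SU(N)$ spin. In their theory neither the quasiparticle residue nor the Landau parameters $F_l$ are renormalized. The forward scattering vertex flows to

$$A_l^*=\frac{F_l}{1+F_l\tau_0},\qquad \tau_0=\tanh\frac{v_F\Lambda}{2T},\tag{1}$$

and stability down to $T=0$ amounts to $F_l>-1$.

Later work treated the interference of direct and exchange processes at small angles [6,7], dynamic response [8], strong forward scattering [9,10], and the dependence of the couplings on a small momentum transfer [11]. In three dimensions the action contains a further marginal function, the amplitude for scattering out of the plane of the incoming momenta. It sets the quasiparticle lifetime but drops out of the equilibrium properties as $\eta\to0$ [1,5,12]. To our knowledge, the range of couplings for which it drops out has not been determined, and no solvable thin-shell limit is known in which it contributes.

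A different family of solvable metals is built on the Sachdev–Ye–Kitaev (SYK) model [13]. These metals have heavy quasiparticles and large Landau parameters [14,15], but they require random couplings among many orbitals per site. Randomness can be removed by using tensor indices [16], large spins or special hypergraphs [17]. The dominant "melonic" diagrams of these models also govern the kinetic limit of weakly interacting fluids [18].

Here we show that the Fermi sphere itself produces a melonic limit, with a smooth rotation-invariant interaction, no disorder and any fixed $N$. We let the non-forward amplitude grow like $\eta^{-1/2}$ and obtain the following results.

1. At every order of perturbation theory, the self-energy reduces to the Hartree–Fock term and the two-loop melon diagram, up to $O(\eta^{1/2})$. The CS results hold to all orders for non-forward amplitudes $o(\eta^{-1/2})$, and the exponent is sharp.
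2. The flow acquires a two-loop term, Eq. (18), and the fixed point (1) is replaced by Eq. (19).
3. Landau's relations follow with a nontrivial residue $Z$ and renormalized Landau parameters, given by Eqs. (26) and (30).
4. At strong coupling, stability in a given Landau harmonic is decided by the sign of a collision eigenvalue $\lambda_l$, whatever the bare $F_l$.

As in Refs. [1,5], the limit $\eta\to0$ is taken diagram by diagram. We do not prove that it commutes with the summation of the series. The summed equations are then analyzed without any assumption of weak coupling.

Section II defines the model, and Sec. III derives the two-loop RG equations. Section IV proves that higher loops do not contribute. Sections V and VI treat the Landau parameters and the response functions.

## II. The low-energy effective action

We use the CS action in Hamiltonian form. Fermions with $N$ flavors occupy the shell $S=\{\mathbf K:\ ||\mathbf K|-K_F|\le\Lambda\}$ in a periodic box of side $L$, with energies $\xi=v_F(|\mathbf K|-K_F)$. We set $v_F\Lambda=1$, so that $|\xi|\le1$ and $v_FK_F=1/\eta$. The density of states per flavor is $\nu=K_F^2/2\pi^2v_F$. The Hamiltonian is

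$$H=\sum\xi\,c^\dagger c+\frac1{4\nu L^3}\sum_{\mathbf K_1+\mathbf K_2=\mathbf K_3+\mathbf K_4}u(12;34)\,c_1^\dagger c_2^\dagger c_4c_3 .\tag{2}$$

The quartic term is symmetrically ordered: a line closing on its own vertex takes the mean of the two equal-time limits. This fixes the chemical potential so that the shell is half filled as $\eta\to0$.

The vertex depends on the flavors and on the directions $\mathbf n_i=\mathbf K_i/|\mathbf K_i|$. We take

$$u=u_0+\eta^{-1/2}u_1 ,\tag{3}$$

where $u_0$ and $u_1$ are fixed real Lipschitz functions. Both are Hermitian, antisymmetric in each pair, and invariant under $SU(N)$ and $O(3)$. The large part vanishes in the forward and BCS configurations:

$$u_1=0\quad\text{if }(\mathbf n_3,\mathbf n_4)=(\mathbf n_1,\mathbf n_2),\ \text{ or if }\ \mathbf n_2=-\mathbf n_1,\ \mathbf n_4=-\mathbf n_3 .\tag{4}$$

The bare Landau and BCS couplings therefore come from $u_0$ alone. The CS model is the case $u_1=0$.

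Limits are taken in the order $L\to\infty$, then $\eta\to0$ at fixed $T=1/\beta$, and last, when needed, $T\to0$.

## III. The RG equations at two loops

### A. The coupling functions

Fix $\mathbf K_1$ and the four radii $r_i=|\mathbf K_i|$. Let $P=|\mathbf K_1+\mathbf K_2|$, let $\phi_2$ be the azimuth of $\mathbf K_2$ about $\mathbf K_1$, and let $\phi$ be the angle between the incoming and outgoing planes. In bipolar coordinates,

$$\int d\mathbf n_2\,d\mathbf n_3\,d\mathbf n_4\,\delta(\mathbf K_1+\mathbf K_2-\mathbf K_3-\mathbf K_4)\,f=\int\frac{dP\,d\phi_2\,d\phi}{r_1r_2r_3r_4}\,f\ \simeq\ \frac{8\pi^2}{K_F^3}\langle f\rangle .\tag{5}$$

The last step holds as $\eta\to0$ for continuous $f$, by dominated convergence. The average $\langle\cdot\rangle$ runs over collisions $\mathbf n_1+\mathbf n_2=\mathbf n_3+\mathbf n_4$ and is uniform in $P\in[0,2K_F]$ and in the two angles [19].

A collision is described by

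$$x_2=\tfrac18\big(|\mathbf n_1+\mathbf n_2|^2+|\mathbf n_3+\mathbf n_4|^2\big),\qquad x_3=\tfrac18\big(|\mathbf n_1-\mathbf n_3|^2+|\mathbf n_2-\mathbf n_4|^2\big),$$

and by $x_4$, obtained from $x_3$ by $3\leftrightarrow4$. On collisions $x_2+x_3+x_4=1$, and the average has density proportional to $(x_2x_3x_4)^{-1/2}$.

By $SU(N)$ invariance, $u_1=D-E\hat P$, where $\hat P$ exchanges flavors and $E$ is $D$ with $3\leftrightarrow4$. We define

$$w=\frac1N\sum_{\rm flavors}u_1^2=N(D^2+E^2)-2DE,\qquad J^2=2\langle w\rangle .\tag{6}$$

For $N\ge2$, a simple example obeying (4) is $D=E\propto x_2x_3x_4$.

Let $\bar G=\frac12\int_{-1}^1d\xi\,G$. We keep the Hartree–Fock diagram of $u_0$ and the melon diagram of $u_1$, both with full propagators:

$$\Sigma_{\alpha\alpha'}(\mathbf n_1,\tau)=2\delta(\tau)\!\int\!\frac{d\mathbf n}{4\pi}\,u_0(\mathbf n_1\alpha,\mathbf n\gamma;\mathbf n_1\alpha',\mathbf n\gamma')\,\bar G_{\gamma'\gamma}(\mathbf n,0)-2\big\langle u_1\,\bar G_3(\tau)\bar G_4(\tau)\bar G_2(-\tau)\,u_1^\dagger\big\rangle_{\alpha\alpha'} .\tag{7}$$

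In the last term the flavors of lines 2, 3 and 4 are summed. Its coefficient follows from (5):

$$\frac1\eta\,\frac1{2\nu^2}\,(2\nu)^3\,\frac{(2\pi)^3}{(4\pi)^3}\,\frac{8\pi^2}{K_F^3}=2 .$$

Thus $\Sigma$ is of order one and does not depend on $\xi$. Section IV shows that no other diagram survives.

### B. The one-particle Green's function

Without sources the Hartree–Fock term vanishes by particle-hole symmetry. Write $\Sigma(i\omega)=-i\sigma(\omega)$ and $\bar G(i\omega)=-i\hat g(\omega)$, and put $\bar G(\tau)=-g(\tau)$ for $0<\tau<\beta$. Then

$$\hat g=\arctan\frac1s,\qquad s=\omega+\sigma,\qquad \hat g=\int_0^\beta\! g\sin\omega\tau\,d\tau,\qquad \sigma=J^2\!\int_0^\beta\! g^3\sin\omega\tau\,d\tau .\tag{8}$$

At $T=0$, $\int_0^\beta$ is replaced by $2\int_0^\infty$. For $|s|\gg1$ these are the SYK equations, and closely related equations appear in Refs. [14,15].

We use the scalar product $(f,f')=T\sum_\omega ff'$ and two positive operators. The first, $B$, is diagonal in frequency. The second, $M$, is multiplication by $J^2g^2$ in time:

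$$B(\omega)=\frac1{1+s^2},\qquad M(\omega-\omega')=J^2\!\int_0^\beta\! g^2\,e^{i(\omega-\omega')\tau}d\tau .\tag{9}$$

*Existence.* Consider the even probability densities $\rho\le\frac12$ whose second moment is at most $\kappa^2=\frac13+\frac14J^2$. They form a convex, weakly compact set. Given such a $\rho$, put

$$g(\tau)=\int d\epsilon\,\rho(\epsilon)\,\frac{e^{-\epsilon\tau}}{1+e^{-\beta\epsilon}} .$$

Then $g^3$ has the same form, with an even density $\rho_3\ge0$ of mass $\frac14$. It is a triple convolution of $\rho$ with a bounded, almost everywhere continuous weight. For ${\rm Im}\,\zeta>0$ define

$$\Sigma(\zeta)=J^2\!\int\!\frac{\rho_3(\epsilon)\,d\epsilon}{\zeta-\epsilon},\qquad \bar G(\zeta)=\frac12\int_{-1}^1\frac{d\xi}{\zeta-\xi-\Sigma(\zeta)} .$$

The function $\bar G$ is the Stieltjes transform of an even probability measure. Its second moment is $\kappa^2$, by expansion at large $\zeta$. Its density is at most $\frac12$, because $-{\rm Im}\,\bar G\le\pi/2$. We thus have a continuous map of the set into itself, and Schauder's theorem gives a solution of (8) for every $J$ and every $T\ge0$. This solution has $\sigma/\omega\ge0$.

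*Uniqueness.* A standard monotonicity argument applies. Take two real solutions with $s/\omega>0$. Since $\arctan(1/s)$ decreases on each half-line, $(\hat g_1-\hat g_2,\sigma_1-\sigma_2)\le0$. By Parseval's identity, the same quantity equals

$$J^2\int(g_1-g_2)(g_1^3-g_2^3)\,d\tau\ge0 .$$

Hence the solutions coincide.

Compactness and uniqueness also make $\rho$ weakly continuous in $T$, down to $T=0$. Together with the bound $g\le1/\tau$ for $\tau\le\beta/2$, this gives the convergence of $\sigma$ and $M$ as $T\to0$.

*Analyticity.* For $T>0$, the linearization of (8) on bounded sequences $\sigma$ is $1+3MB$. The operator $MB$ is compact. If $f=-3MBf$, then $(Bf,f)\le0$, so $f=0$. By the implicit function theorem the solution is analytic in $J^2$ along $[0,\infty)$. It is therefore the analytic continuation of its own convergent perturbation series.

*The residue.* Let $T=0$. Since $2/(1+x^2)\ge e^{-x}$ for $x\ge0$, the spectral representations give

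$$\hat g(1/\tau)\ge\tau g,\qquad \sigma(1/\tau)\ge J^2\tau g^3,\qquad \frac\pi2-\hat g(1/\tau)\ge\frac12-\tau g .\tag{10}$$

The last inequality uses the positive density $\frac12-\rho$. We also have $\hat g\sigma\le s\arctan(1/s)\le1$. Combining these facts with $\rho\le\frac12$ and Jensen's inequality,

$$\tfrac12e^{-\kappa\tau}\le g(\tau)\le\min\Big\{\frac12,\ \frac1{2\tau},\ \frac1{\sqrt{J\tau}}\Big\} .\tag{11}$$

Hence $s$ is continuously differentiable, $\sigma\le8\sqrt{J\omega}$ for $\omega>0$, and

$$\frac1Z\equiv s'(0)=1+2J^2\int_0^\infty\tau g^3\,d\tau .\tag{12}$$

Splitting this integral at $\tau=J/4$ gives $1/Z\le1+3J$.

For a lower bound, note that $s\le\omega/Z$ for $\omega>0$. The last inequality in (10) then gives $\tau g\ge\frac12-1/(Z\tau)$. Integration over $\tau\ge2/Z$ yields $1/Z\ge1+J^2Z/32$. Therefore

$$\max\{1,J/6\}\le 1/Z\le1+3J ,\tag{13}$$

and $Z<1$ whenever $J>0$. Because $\Sigma$ does not depend on $\xi$, the quasiparticle density of states is $\nu^*=\nu/Z$.

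### C. RG equations in the Landau channel

At $T>0$, the "physical" limit of the vertex in CS is the response of $\Sigma$ to a static uniform source. We take a source $\varphi Y(\mathbf n)$, where $Y$ is a real spherical harmonic of order $l$ multiplied by the unit matrix (charge) or by a generator of $SU(N)$ (flavor). By symmetry, the source plus the change of $\Sigma$ has the form $\varphi z(\omega)Y$, with $z$ even in $\omega$. The integral over $\xi$ gives

$$\delta\bar G=-\varphi\,Bz\,Y .$$

The first term of (7) changes by $2F_l\,\delta\bar G(\tau=0)$. Here $F_l$ is the eigenvalue of the forward kernel of $u_0$ on $Y$. It is the parameter that CS call $F_l$ in the charge channel and $G_l$ in the flavor channel.

In the second term we vary the three lines in turn. Since $\bar G(\pm\tau)=\mp g$ and $\delta\bar G$ is even in $\tau$, the change is $\lambda_lM\,\delta\bar G$, with

$$\lambda_l=\frac{\langle{\rm Tr}\,[Y_1u_1(Y_3+Y_4)u_1^\dagger-Y_1Y_2u_1u_1^\dagger]\rangle}{\langle{\rm Tr}\,[Y_1^2u_1u_1^\dagger]\rangle} .\tag{14}$$

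Here $Y_i$ acts on particle $i$, and the average includes $\mathbf n_1$. Writing $P_l^{(i)}=P_l(\mathbf n_1\cdot\mathbf n_i)$, the flavor traces give

$$\begin{aligned}
\langle w\rangle\lambda_l^{\rm charge}&=\big\langle w\,(P_l^{(3)}+P_l^{(4)}-P_l^{(2)})\big\rangle,\\
\langle w\rangle\lambda_l^{\rm flavor}&=\big\langle(ND^2-2DE)P_l^{(3)}+(NE^2-2DE)P_l^{(4)}+2DE\,P_l^{(2)}\big\rangle .
\end{aligned}\tag{15}$$

Expanding a square, with Hilbert–Schmidt norms, shows that

$$\big\langle\|(Y_1+Y_2)u_1-u_1(Y_3+Y_4)\|^2\big\rangle=4(1-\lambda_l)\big\langle\|Y_1u_1\|^2\big\rangle .\tag{16}$$

Thus $-3\le\lambda_l\le1$, and $\lambda_l=1$ for the conserved quantities: charge and flavor at $l=0$, and momentum at $l=1$. Numbers of this kind are familiar from the linearized collision integral [19]. Here they enter the equilibrium theory.

The equation for $z$, and the Bethe–Salpeter equation for the frequency-even vertex $\Gamma_l$, are therefore

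$$z=1-R_lBz,\qquad \Gamma_l=R_l-R_lB\,\Gamma_l,\qquad R_l(\omega,\omega')=2F_l+\lambda_lM(\omega-\omega') .\tag{17}$$

All operators act on even functions from now on. The dimensionful vertex is $\Gamma_l/2\nu$.

To obtain the flow, we integrate out only the modes with $e^{-t}<|\xi|\le1$. The derivation is unchanged, except that

$$\hat g_t=\arctan\frac1{s_t}-\arctan\frac{e^{-t}}{s_t},\qquad B_t=\frac1{1+s_t^2}-\frac{e^{-t}}{e^{-2t}+s_t^2} .$$

Differentiating (17) gives, order by order,

$$\frac{\partial\Gamma_l}{\partial t}=-\Gamma_l\frac{\partial B_t}{\partial t}\Gamma_l+\lambda_l\,(1-\Gamma_lB_t)\frac{\partial M_t}{\partial t}(1-B_t\Gamma_l),\qquad \Gamma_l\big|_{t=0}=2F_l .\tag{18}$$

At $J=0$ we have $\Gamma_l=2A_l$ and $2(1,B_t1)=\tau_0-\tanh(\beta e^{-t}/2)$, so (18) is the CS equation. The second term is new. It feeds non-forward scattering into the forward channel.

The fixed point at $t=\infty$ is the solution of (17). Since $F_l$ enters through a term of rank one,

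$$\boxed{\ \Gamma_l^*(\omega,\omega')=\Gamma^{\lambda}(\omega,\omega')+\frac{2F_l\,z^{\lambda}(\omega)z^{\lambda}(\omega')}{1+F_l\,\Pi(\lambda)}\ }\qquad(\lambda=\lambda_l),\tag{19}$$

wherever the inverses exist, with

$$\Gamma^\lambda=(1+\lambda MB)^{-1}\lambda M,\qquad z^\lambda=(1+\lambda MB)^{-1}1,\qquad \Pi(\lambda)=2(1,Bz^\lambda).\tag{20}$$

These three quantities depend only on $J$, $T$ and $\lambda$. At $J=0$ they equal $0$, $1$ and $\tau_0$, and (19) reduces to (1).

### D. RG equations in the BCS channel

For a pair source of angular momentum $l$, the bubble is

$$B^{pp}=\frac12\int_{-1}^1\frac{d\xi}{s^2+\xi^2}=\frac{\hat g}{s} .$$

The Hartree–Fock diagram contributes $2V_l$, where $V_l$ is $V_l^S$ for even $l$ and $-V_l^A$ for odd $l$ in the CS notation.

The melon with one anomalous line describes the exchange of a particle-hole pair. If its first vertex has momenta $(\mathbf n_1,\mathbf n_2;\mathbf n_3,\mathbf n_4)$, the second has $(-\mathbf n_1,\mathbf n_4;-\mathbf n_3,\mathbf n_2)$. This exchanges $x_2$ and $x_4$, which we indicate by a tilde. The flavor sum, including the sign of the loop, is

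$$-(ND\tilde D-D\tilde E-E\tilde D)-E\tilde E\hat P,$$

and $\hat P=-(-1)^l$ on the pair. Hence

$$R_l^{pp}=2V_l+\mu_lM,\qquad \mu_l=\frac2{\langle w\rangle}\Big\langle\big[D\tilde E+E\tilde D-ND\tilde D+(-1)^lE\tilde E\big]P_l^{(3)}\Big\rangle .\tag{21}$$

Equations (18)–(20) apply with $(B,F_l,\lambda_l)$ replaced by $(B^{pp},V_l,\mu_l)$. At $J=0$, $\Pi$ becomes $\int_0^1\tanh(\beta\xi/2)\,d\xi/\xi$, as in CS.

If $V_l\ge0$ and $\mu_l\ge0$, there is no pole at any temperature. A negative $\mu_l$ is a Kohn–Luttinger attraction [20], which now appears at leading order in $\eta$. Our results at $T=0$ refer to the normal solution, whether or not pairing preempts it.

## IV. Beyond the two-loop approximation

We now prove that (7) is exact as $\eta\to0$. Let an index $a$ specify a momentum, a flavor and the choice between $c$ and $c^\dagger$. It takes $\mathcal N\le C\nu L^3$ values. The interaction is $\frac1{4!}\sum U_{abcd}\psi_a\psi_b\psi_c\psi_d$, with $U$ totally antisymmetric. We write $U=U_0+U_1$ as in (3), including the factor $\eta^{-1/2}$ in $U_1$.

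For an $\mathcal N\times\mathcal N$ matrix $X$, let $\|X\|$ be the operator norm and let $|X|_1=\mathcal N^{-1}{\rm Tr}|X|$. Suprema over time arguments are understood, and instantaneous terms are estimated separately. Constants do not depend on $\eta$ or $L$.

**Theorem.** *Fix $T>0$. Let the bare propagator be translation invariant, possibly with anomalous components, and bounded in operator norm uniformly in $\eta$ and $L$. Let $\Sigma_p,G_p$ be the terms of order $p$ in $u$ of the exact self-energy and propagator. Let $\Sigma'_p,G'_p$ be those of the self-consistent theory that keeps only the Hartree–Fock diagram of $U_0$ and the melon of $U_1$. Then, for every $p$ and all sufficiently large $L$,*

$$|\Sigma_p-\Sigma_p'|_1+|G_p-G_p'|_1\le C_p\,\eta^{1/2}.\tag{22}$$

The proof regards each diagram as a product of linear maps. Mingo and Speicher used this device for graphs of matrices [21].

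### A. Phase space

Let $\|U\|_{2|2}$ be the norm of $U$ as a map from two indices to two. Let $\|U\|_{1|3}$ be its norm as a map from one index to three, or from three to one. The Hilbert–Schmidt norm is at most $\mathcal N^{1/2}\|U\|_{1|3}$. We claim that

$$\|U_0\|_{2|2}\le C,\quad\|U_0\|_{1|3}\le C\eta^{1/2},\qquad\|U_1\|_{2|2}\le C\eta^{1/2},\quad\|U_1\|_{1|3}\le C .\tag{23}$$

In bipolar coordinates, the intersection of $S$ with its translate by $\mathbf q$ has volume at most $(2\pi/q)(2K_F\Lambda)^2$. It is also at most the volume of $S$. For large $L$, the number of allowed momenta in it therefore obeys

$$\mathcal M(\mathbf q)\le C\nu L^3\min\{1,\Lambda/q\}.\tag{24}$$

The $2|2$ map is block diagonal in a momentum $\mathbf q$, which is either a transfer or the total momentum. A block has dimension at most $C\mathcal M(\mathbf q)$, and its norm is at most this dimension times its largest entry. This gives the bound for $U_0$. By (4), antisymmetry and the Lipschitz condition, $|u_1|\le Cq/K_F$ within the block. The corresponding norm for $U_1$ is thus at most

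$$C\eta^{-1/2}\,\frac q{K_F}\,\frac\Lambda q=C\eta^{1/2} .$$

The Gram matrix of the $1|3$ map is diagonal in momentum and charge. For a bounded vertex, its entries are at most

$$\frac C{(\nu L^3)^2}\sum_{\mathbf K'\in S}\mathcal M(\mathbf K+\mathbf K')\le C\eta ,$$

because the average of $1/|\mathbf K+\mathbf K'|$ over a sphere of radius $r$ is at most $1/r$. This proves the other two bounds in (23).

### B. Ordering the vertices

A vacuum *skeleton* is a connected graph with four lines at each vertex that cannot be disconnected by cutting two lines. Every cut contains an even number of lines, so every cut of a skeleton contains at least four. A skeleton with $p\ge2$ vertices has no line closing on its own vertex. It also has no cut vertex, since one of the resulting components would be attached by at most two lines.

Call an ordering of the vertices *admissible* if every vertex except the first and the last has both an earlier and a later neighbor. We use the theorem of Lempel, Even and Cederbaum [22]: in a connected graph without a cut vertex, for every edge $vv'$ there is an admissible ordering that begins at $v$ and ends at $v'$.

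**Lemma.** *A skeleton with $p\ge3$ vertices has an admissible ordering in which some vertex has exactly two lines to earlier vertices.*

*Case 1.* Two vertices $v,v'$ are joined by more than one line. They are then joined by exactly two, since three would leave a two-line cut. Contract the pair to one vertex, deleting these two lines. The result is again a skeleton. Order it admissibly, beginning with the contracted vertex, and then replace that vertex by $v,v'$. The vertex $v'$ has exactly two lines to earlier vertices.

*Case 2.* There are no multiple lines. Suppose that no admissible ordering has the stated property. In every admissible ordering, each interior vertex is then of type $+$ (one earlier line) or of type $-$ (three earlier lines). Choose an ordering that minimizes the sum of the positions of the $-$ vertices.

Without multiple lines, the second vertex is $+$ and the next-to-last is $-$. So some $+$ vertex is immediately followed by a $-$ vertex. Exchange them. If they are joined, both acquire exactly two earlier lines, contrary to the supposition. If they are not joined, the ordering remains admissible and the sum decreases, contrary to its choice. ∎

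### C. Estimate of the diagrams

Fix the times in a vacuum skeleton with $p\ge2$, and put a matrix of bounded norm on each line. Read the graph in an admissible order. The first and last vertices act as vectors. Each interior vertex acts as a $1\to3$, $2\to2$ or $3\to1$ map, tensored with the identity on the other open lines. The value of the graph is bounded by the product of the corresponding norms. The two end vertices supply one factor $\mathcal N$, and all other factors are bounded by (23).

Now write each vertex as $U_0+U_1$.

- If some vertex is $U_0$, begin the ordering there. Its $1|3$ norm supplies a factor $\eta^{1/2}$.
- If all vertices are $U_1$ and $p\ge3$, use the Lemma. A $2|2$ norm supplies a factor $\eta^{1/2}$.

Every such skeleton, except the melon with two $U_1$ vertices, therefore satisfies

$$|\text{graph}|\le C^p\,\mathcal N\,\eta^{1/2}.\tag{25}$$

The time integrals contribute only powers of $\beta$.

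The exact self-energy is the sum of the graphs obtained by opening one line of a vacuum skeleton built with full propagators [23]. Each of these graphs is bounded in operator norm. For $p\ge2$, use an admissible ordering that begins and ends at the two ends of the opened line. The graph is then a product of bounded maps. For $p=1$, translation invariance forces a forward or BCS configuration. The $U_1$ term vanishes by (4), and the $U_0$ term is bounded by $C\|G\|\mathcal N/\nu L^3$. Induction on the order in Dyson's equation shows that $\Sigma_p$, $G_p$, $\Sigma_p'$ and $G_p'$ are all bounded in operator norm.

Next we use the duality

$$|X|_1=\mathcal N^{-1}\sup_{\|X'\|\le1}|{\rm Tr}\,XX'| ,$$

in which $X'$ may be taken translation invariant if $X$ is. Closing a discarded self-energy graph with $X'$ produces a graph obeying (25). Every discarded graph is thus $O(\eta^{1/2})$ in $|\cdot|_1$.

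Finally, change one line of a retained graph by $X$. After closing with $X'$, the change is the trace of $X$ against a self-energy graph of bounded operator norm. It is therefore at most $C|X|_1$ in $|\cdot|_1$. Dyson's equation has the same Lipschitz property. A second induction on the order proves (22). ∎

The theorem covers the infrared cutoff used in (18). It also holds uniformly for small complex sources, including time-dependent ones, since these leave the bare propagator bounded. By Cauchy's estimate, derivatives with respect to sources converge as well. With (5), this establishes (7), (17), (18) and (21) to all orders.

The bounds remain uniform when $u_1$ is multiplied by a factor tending to zero. A non-forward amplitude $o(\eta^{-1/2})$ therefore gives $J=0$, which is the CS theory. An amplitude of order $\eta^{-1/2}$, with $\langle w\rangle>0$, gives $Z<1$. The threshold is thus sharp.

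## V. The Landau parameters

Let $T=0$, so that $T\sum_\omega$ becomes $\int d\omega/2\pi$. By (11), $R_l$ is a bounded, uniformly continuous kernel, and $B$ is integrable. Equation (17) is then a Fredholm equation.

The quasiparticle scattering amplitude is $\nu^*Z^2$ times the dimensionful vertex at zero frequency. From (19),

$$A_l^*=\frac Z2\,\Gamma^{\lambda_l}(0,0)+Z\,z^{\lambda_l}(0)^2\,\frac{F_l}{1+F_l\Pi(\lambda_l)} .\tag{26}$$

The Landau function is defined by the opposite limit, in which the momentum transfer vanishes before the frequency transfer $\Omega$. We follow Landau's argument [24]. If frequencies are measured from the middle of each pair, $R_l$ does not depend on $\Omega$. The bubble becomes

$$B_\Omega(\omega)=-\frac{\hat g(\omega+\Omega/2)-\hat g(\omega-\Omega/2)}{s(\omega+\Omega/2)-s(\omega-\Omega/2)} .$$

For $|\omega|>\Omega/2$ this tends to $B$, with an integrable bound. For $|\omega|<\Omega/2$ the numerator tends to $\pi$ and the denominator is asymptotic to $\Omega/Z$. Hence $B_\Omega\to B-\pi Z\delta(\omega)$ as a measure, and the vertex in this limit obeys

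$$\Gamma_l^\Omega(\omega,\omega')=\Gamma_l^*(\omega,\omega')+\frac Z2\,\Gamma_l^*(\omega,0)\,\Gamma_l^\Omega(0,\omega') .$$

The renormalized Landau parameters are $F_l^*=\frac Z2\Gamma_l^\Omega(0,0)$. Setting both frequencies to zero gives

$$A_l^*=\frac{F_l^*}{1+F_l^*} .\tag{27}$$

Landau's relation survives, but $F_l^*$ is no longer the bare coupling.

For example, let $F_l=0$ and $J\to0$. Then $g\to g_0=(1-e^{-\tau})/2\tau$, and

$$F_l^*\simeq\lambda_lJ^2\int_0^\infty g_0^2\,d\tau=\frac{\ln2}2\,\lambda_lJ^2 .\tag{28}$$

## VI. Response functions

The source $\varphi Y$ induces a density $-\varphi\chi_lY$. By (17), at any temperature,

$$\chi_l=2\nu\,(1,Bz)=\nu\,\frac{\Pi(\lambda_l)}{1+F_l\,\Pi(\lambda_l)} .\tag{29}$$

In the charge channel $N\chi_0=\partial n/\partial\mu$. In the flavor channel $\chi_0$ is the spin susceptibility, up to the gyromagnetic factor.

For conserved quantities ($\lambda_l=1$) at $T=0$, a Ward identity simplifies the result. Equation (8) says that $\sigma=M\hat g$, and $\hat g'=-Bs'+\pi\delta(\omega)$. Hence $(1+MB)s'=1+\frac12M(\omega)$. Also $(1,Bs')=\frac12$. Together these give

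$$(1+R_lB)s'=1+\tfrac12R_l(\omega,0),\qquad\text{so}\qquad s'=z+\tfrac12\Gamma_l^*(\omega,0).$$

At $\omega=0$ this reads $Zz(0)=1-A_l^*$. Taking instead the scalar product with $2B1$, and using $z=1-\Gamma_l^*B1$, we get $\chi_l/\nu=z(0)$. With (27) and (29),

$$\boxed{\ \chi_l=\frac{\nu^*}{1+F_l^*},\qquad 1+F_l^*=\frac1Z\Big(F_l+\frac1{\Pi(1)}\Big).\ }\tag{30}$$

As a check, we expand (12) and (20) to order $J^2$:

$$\begin{aligned}
1/Z&\simeq1+\tfrac14J^2\,(6\ln2-3\ln3),\\
\Pi(\lambda)&\simeq1-J^2\!\int_0^\infty\!\big(2\tau e^{-\tau}g_0^3+\lambda e^{-2\tau}g_0^2\big)\,d\tau\\
&=1-\tfrac14J^2\big[9\ln3-14\ln2+\lambda(10\ln2-6\ln3)\big].
\end{aligned}$$

In (30) with $F_l=0$, the terms in $\ln3$ cancel and leave $F_l^*\simeq\frac12J^2\ln2$, in agreement with (28).

We turn to stability. We call a channel stable if $B^{-1}+R_l$ is positive on even functions. This holds at high temperature, and the vertex develops a pole when positivity is lost. At $J=0$ the condition is $1+F_l\tau_0>0$, as in CS.

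*Case $\lambda_l>0$.* The condition is $F_l>-1/\Pi(\lambda_l)$. Since $M\ge0$ and $|s|>|\omega|$, we have $\Pi<\tau_0$ for every $J>0$, so the stable region is enlarged. To estimate it, write

$$\tfrac12\Pi=\sup_f\big[2(1,f)-(f,B^{-1}f)-\lambda(f,Mf)\big]\le(f_1,Bf_1)+\lambda^{-1}(f_2,M^{-1}f_2),$$

which holds for any splitting $1=f_1+f_2$. At $T=0$, choose $f_2=4\kappa^2/(4\kappa^2+\omega^2)$, which is $\kappa e^{-2\kappa|\tau|}$ in time. The bound $B\le\omega^{-2}$ and the lower bound in (11) give

$$\Pi(\lambda)\le\frac1{4\kappa}+\frac{8\kappa}{\lambda J^2}=O(1/J).\tag{31}$$

Any fixed $F_l$, however negative, is therefore stable at $T=0$ for large $J$. This applies in particular to phase separation and to the Stoner instability. By (13) and (30), $1+F_0^*$ grows at least like $J^2$, the scaling found for SYK arrays in Ref. [14].

*Case $\lambda_l<0$.* At $T=0$, take $f=1/|\omega|$ for $1\le|\omega|\le J$ and $f=0$ otherwise. On this range $|s|\le9\sqrt{J|\omega|}$, so $(f,B^{-1}f)\le CJ\ln J$. Also $(1,f)=\pi^{-1}\ln J$. For $|\tau|\le1/J$ we have $f(\tau)\ge\pi^{-1}\cos(1)\ln J$, and $g\ge1/2e$ by (11). Therefore

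$$\big(f,(B^{-1}+R_l)f\big)\le CJ\ln J+C|F_l|\ln^2J-c\,|\lambda_l|\,J\ln^2J ,\tag{32}$$

with $c>0$. The right side is negative for large $J$, whatever the fixed value of $F_l$. By continuity in $T$, the vertex then has a pole at some $T>0$. The mechanism resembles the symmetry breaking found in coupled SYK models [25].

Negative eigenvalues already occur in the example $D=E\propto x_2x_3x_4$. With the weight $w$, the $x_i$ have density proportional to $(x_2x_3x_4)^{3/2}$, so the mean of $x_i$ is $\frac13$ and that of $x_i^2$ is $\frac7{51}$. Equation (15) gives

$$\lambda_2^{\rm charge}=1-6\cdot\tfrac13+6\cdot\tfrac7{51}=-\tfrac3{17}.$$

At large $J$ this vertex makes the normal solution unstable in the quadrupolar channel, even when $u_0=0$ and all bare Landau parameters vanish.

## VII. Conclusion

In three dimensions, the one-loop theory of Chitov and Sénéchal is the $J=0$ member of a family of solvable thin-shell theories. It holds to all orders while the non-forward amplitude is much smaller than $(K_F/\Lambda)^{1/2}$. At that scale, the phase space of the Fermi sphere selects exactly one further skeleton diagram. The residue and the Landau function are then renormalized, and the fixed point is given by (19). Landau's relations hold for the renormalized quantities. At strong coupling the quasiparticles are heavy, with $1/Z$ of order $J$, and the stability of each Landau harmonic is governed by the sign of $\lambda_l$.

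The reduction to two loops is proved at each order and at fixed $T>0$, with constants that are not uniform in the order. A nonperturbative proof for the Hamiltonian (2) is not given here. We have also considered only uniform, frequency-even perturbations, so instabilities at nonzero wave vector remain to be studied.
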